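\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\title{A short proof of the Konyagin--{\L}aba theorem on polygonal norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konyagin and {\L}aba proved that a normed plane contains a well-distributed set with $O(N)$ distances in $[0,N]$ if and only if its unit ball is a polygon whose sides have algebraic slopes in some coordinate system. We give a short self-contained proof which uses no additive combinatorics. For all other polygons, the same argument raises their lower bound $N\log N/\log\log N$ to the optimal order $N^2$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os \cite{E46} asked how few distances can be determined by $n$ points of the Euclidean plane. Guth and Katz \cite{GK15} showed that there are always $\gg n/\log n$ of them. (The notations $U\ll V$, $V\gg U$ and $U=O(V)$ all mean that $|U|\le CV$ for a constant $C$.) For other norms the answer can be much smaller: a square grid of $n$ points has only about $\sqrt n$ distances in the maximum norm. This paper is about the norms which admit such an example spread over the whole plane.

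Throughout, $X$ is a real normed plane with norm $\|\cdot\|$ and closed unit ball $BX$. For $S\subset X$ and $N>0$ put
\[
\Delta_X(S)=\{\|p-q\|:\ p,q\in S\},\qquad
\Delta_{X,N}(S)=\Delta_X(S)\cap[0,N].
\]
The set $S$ is \emph{well-distributed} if, for some $K$, every point of $X$ is within distance $K$ of a point of $S$. Such a set has $\gg N$ distances up to $N$, so the slowest possible growth is
\begin{equation}\label{linear}
|\Delta_{X,N}(S)|=O(N)\qquad(N\to\infty).
\end{equation}

Iosevich and {\L}aba \cite{IL04} found the following restriction on $X$. Kolountzakis \cite{K04} extended it to higher dimensions by Fourier analysis.

\begin{proposition}\label{polygon}
If a well-distributed set $S\subset X$ satisfies \eqref{linear}, then $BX$ is a polygon with finitely many sides.
\end{proposition}

Konyagin and {\L}aba \cite[Theorem 3]{KL06} then determined which polygons occur. Our purpose is to give a simpler proof of their theorem, including Proposition~\ref{polygon}. The slope $\infty$ is counted as algebraic.

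\begin{theorem}\label{main}
For a normed plane $X$, each of these statements implies the other:

{\rm(i)} $BX$ is a polygon with finitely many sides, all of which have algebraic slopes with respect to a suitable basis of $X$;

{\rm(ii)} some well-distributed set $S\subset X$ satisfies \eqref{linear}.
\end{theorem}

The difficult part is to exclude the polygons which violate (i). For these, \cite[Theorem 4]{KL06} gives $|\Delta_{X,N}(S)|\gg N\log N/\log\log N$ for every well-distributed $S$. The proof applies Bourgain's form of the Balog--Szemer\'edi--Gowers theorem \cite{B99} twice. It also uses a Pl\"unnecke-type inequality, Ruzsa's estimate for sumsets in high dimension \cite{Ru94}, and an iteration which produces many rationally independent differences. We know of no other proof in the literature.

A by-product of that work was a lower bound for $|A+\alpha A|$, where $A\subset\R$ is finite and $\alpha$ is transcendental. After improvements by Sanders and by Schoen, Conlon and Lim \cite{CL23} reached $e^{c\sqrt{\log|A|}}|A|$, again using the Pl\"unnecke and Ruzsa inequalities. Their bound is sharp apart from the value of $c$, so in the finite problem one cannot gain a power of $|A|$. For well-distributed sets, an elementary argument gains a full factor of $N$.

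\begin{theorem}\label{quadratic}
Suppose that $BX$ is a polygon with finitely many sides and that {\rm(i)} fails. Then every well-distributed set $S\subset X$ satisfies
\begin{equation}\label{square}
|\Delta_{X,N}(S)|\gg N^2\qquad(N\ge1),
\end{equation}
with a constant depending on $X$ and $S$.
\end{theorem}

The order $N^2$ is optimal, since a lattice has $O(N^2)$ distances up to $N$ in any norm.

The simplification comes from looking at short distances first. If there are finitely many of them, then $S-S$ has finitely many short vectors. Consequently every additive function, even a discontinuous one, satisfies a Lipschitz bound on $S$. We apply this to differentiation with respect to a transcendental slope. Since the argument uses one fixed set $S$ at all scales, it does not recover the estimates for finite sets $A$ mentioned above.

Several ingredients are borrowed.
\begin{itemize}
\item The choice of a thin annulus with few distances in \S1 is from \cite{IL04}. We replace the study of intersecting convex curves there by differentiation of the norm.
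\item The set constructed in \S2 is the one from \cite{KL06}, a model set in the sense of Meyer \cite{M72}. Only its verification is shortened. Lemma~\ref{far} is also an observation from \cite[\S4]{KL06}.
\item The passage from finitely many short vectors to a Lipschitz bound is Lagarias's argument for Delone sets of finite type \cite{L99}. He also compares this bound with iterated dilations in order to restrict inflation factors; see the exposition in \cite[\S\S2, 4]{S18}.
\item Discontinuous additive functions are a familiar obstruction in dissection problems of the kind studied by Dehn \cite{D03}.
\end{itemize}
What appears to be new is the use of the last two ideas for distance sets, the counting in Lemma~\ref{level}, and the functional relation \eqref{relation}.

Translating and dilating $S$ affects neither \eqref{linear} nor \eqref{square}. In \S\S1, 3 and 4 we therefore assume that $0\in S$ and $K=1$, and we fix a map
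\[
s:X\to S,\qquad \|s(x)-x\|\le1,\qquad s(0)=0.
\]

\section{Proof of Proposition \ref{polygon}}

Choose linearly independent $p_1,p_2\in S$ and put $r=1+\max(\|p_1\|,\|p_2\|)$. For large $M$, the interval $[M,2M]$ contains $O(M)$ elements of $\Delta_X(S)$ and $\gg M$ disjoint closed intervals of length $2r$. Hence there are an integer $m$ and a sequence of numbers $N\to\infty$ for which
\begin{equation}\label{annulus}
|\Delta_X(S)\cap[N-r,N+r]|\le m.
\end{equation}

Let $e$ be a unit vector at which the norm is differentiable, and let the linear functional $\ell_e$ be the differential there. Uniformly for $\|y\|\le r$,
\[
\|Ne+y\|=N\|e+y/N\|=N+\ell_e(y)+o(1).
\]
Thus, writing $z=s(Ne)$, we have
\[
\bigl(\|z\|-\|z-p_1\|,\ \|z\|-\|z-p_2\|\bigr)\longrightarrow
\bigl(\ell_e(p_1),\ell_e(p_2)\bigr)\qquad(N\to\infty).
\]
The three distances on the left belong to the set in \eqref{annulus}. So for each $N$ in our sequence, the left side takes at most $m^3$ values as $e$ varies. The same is true of the right side, because $m^3+1$ different limits would give $m^3+1$ different values for large $N$.

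It follows that there are only finitely many functionals $\ell_e$. By convexity and homogeneity, $\ell_e(x)\le\|x\|$ for all $x$, and $\ell_e(e)=1$. Hence $\|x\|=\max_e\ell_e(x)$ wherever the norm is differentiable. A convex function is differentiable almost everywhere, so by continuity the equality holds for all $x$. Therefore $BX$ is a polygon. \qed

\section{Proof of Theorem \ref{main}, part I}

Here we show that (i) implies (ii). The finite slopes of the sides generate a real number field $\Q(\theta)$, where $\theta$ is an algebraic integer, of degree $d$ say. After clearing denominators we can write
\[
\|x\|=\max_i c_i|a_ix_1+b_ix_2|,\qquad a_i,b_i\in\Z[\theta],\quad c_i>0,
\]
with finitely many indices $i$. Let $\sigma_1,\dots,\sigma_{d-1}$ be the embeddings of $\Q(\theta)$ in $\mathbb C$ other than the inclusion, and set
\[
T(C)=\{a\in\Z[\theta]:\ |\sigma_k(a)|\le C\ \text{ for }1\le k\le d-1\}.
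\]
If $a,a'\in T(C)$ are distinct, the field norm of $a-a'$ is a nonzero integer, and so
\begin{equation}\label{separated}
|a-a'|\ge(2C)^{1-d}.
\end{equation}

Let $P$ be the minimal polynomial of $\theta$. The real polynomial
\[
g(z)=\frac{P(z)}{(z-\theta)P'(\theta)}
\]
equals $1$ at $\theta$ and vanishes at every $\sigma_k(\theta)$. Given $t\in\R$, round the coefficients of $tg$ to nearest integers, obtaining $h\in\Z[z]$. Then, uniformly in $t$,
\[
h(\theta)=t+O(1),\qquad \sigma_k(h(\theta))=h(\sigma_k(\theta))=O(1).
\]
Hence $S=T(C)\times T(C)$ is well-distributed if $C$ is large enough.

There is a constant $C'$ such that $\pm(a_ix_1+b_ix_2)\in T(C')$ for all $i$ and all $x\in S-S$. Thus $\Delta_X(S)\subset\bigcup_i c_iT(C')$, and \eqref{linear} follows from \eqref{separated} with $C'$ in place of $C$. \qed

\section{Additive functions on well-distributed sets}

In this section $BX$ is a polygon, $S$ is well-distributed, and
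\[
D(N)=|\Delta_{X,N}(S)|
\]
is assumed to be finite for every $N$. Note that $D(N)\ge1$. A \emph{side functional} is a linear functional $\ell$ which takes a constant value $c\ne0$ on some side of $BX$. It satisfies $|\ell(x)|\le|c|\,\|x\|$ for all $x$. A function $F$ is \emph{additive} if $F(x+y)=F(x)+F(y)$; no continuity is required.

The first lemma says that a side functional can be read off from the distances to one remote point.

\begin{lemma}\label{far}
There is a constant $C$, depending only on $X$, with the following property. If $\ell$ and $c$ are as above and $B$ is a closed ball of radius $R\ge1$, then $\ell(S\cap B)$ lies in a translate of $c\,\Delta_{X,CR}(S)$.
\end{lemma}

\begin{proof}
Let $e$ be the midpoint of the side. On the cone over this side we have $\ell(y)=c\|y\|$. The cone contains the ball of radius $\rho t$ about $te$ for every $t>0$, where $\rho>0$ depends only on $X$. Let $b$ be the centre of $B$, and put $t=2R/\rho$ and $z=s(b-te)$. For $p\in S\cap B$ we have $\|p-z-te\|\le R+1\le\rho t$. Therefore
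\[
\ell(p)=\ell(z)+c\|p-z\|,\qquad \|p-z\|\le(2+2/\rho)R.\qedhere
\]
\end{proof}

\begin{lemma}\label{lipschitz}
For every additive $F:X\to\R$ there is a constant $L$ such that
\[
|F(s(x))-F(s(y))|\le L(\|x-y\|+1)\qquad(x,y\in X).
\]
\end{lemma}

\begin{proof}
Let $E=\{p-q:\ p,q\in S,\ \|p-q\|\le3\}$. By Lemma~\ref{far} with $R=3$, a side functional maps $E$ into the finite set $c(\Delta_{X,3C}(S)-\Delta_{X,3C}(S))$. Two nonparallel sides give linearly independent functionals, so $E$ is finite.

Cut the segment $[x,y]$ into at most $\|x-y\|+1$ pieces of length at most $1$. The values of $s$ at the two ends of a piece differ by an element of $E$. Hence we may take $L=\max_E|F|$.
\end{proof}

The next lemma is where distances are counted.

\begin{lemma}\label{level}
Let $\ell$ be a side functional, let $\delta:\R\to\R$ be additive, and put $w(x)=\delta(\ell(s(x)))$. If $N\ge1$, $\|x\|,\|y\|\le N$ and $\ell(x)=\ell(y)$, then
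\[
|w(x)-w(y)|\ll D(4CN)^{1/2},
\]
with a constant independent of $x$, $y$ and $N$.
\end{lemma}

\begin{proof}
Let $L$ be given by Lemma~\ref{lipschitz} for $F=\delta\circ\ell$, and let $n=\lceil D(4CN)^{1/2}\rceil$. We show that $|w(x)-w(y)|\le8Ln$. If $n>N$ this is immediate from Lemma~\ref{lipschitz}, so let $n\le N$.

With $e$ and $c=\ell(e)$ as before, consider the parallel segments
\[
I_j=[x,y]+3je,\qquad j=0,1,\dots,n-1.
\]
Every element of $\ell(s(I_j))$ is within $|c|$ of $\ell(x)+3jc$, so these $n$ sets are disjoint. All the sets $s(I_j)$ lie in the ball of radius $4N$ about $0$. By Lemma~\ref{far},
\[
\sum_{j=0}^{n-1}|\ell(s(I_j))|\le D(4CN)\le n^2.
\]
Hence, for some $j$, the function $\ell\circ s$ takes at most $n$ values on $I_j$, and so does $w$.

Walk from one end of $I_j$ to the other in steps of length at most $1$. Each step changes $w$ by at most $2L$. List the values of $w$ met on the walk in increasing order. Every gap in this list is crossed by some step, and so has length at most $2L$. There are fewer than $n$ gaps, whence
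\[
|w(x+3je)-w(y+3je)|\le2Ln.
\]
By Lemma~\ref{lipschitz}, moving either endpoint back by $3je$ changes $w$ by at most $L(3j+1)\le3Ln$. The claim follows.
\end{proof}

\section{Proof of Theorem \ref{quadratic}}

Together with Proposition~\ref{polygon}, Theorem~\ref{quadratic} shows that (ii) implies (i). This section therefore also completes the proof of Theorem~\ref{main}. If $D(N)$ is infinite for some $N$, then \eqref{square} is trivial, so we may use the lemmas of \S3.

A parallelogram satisfies (i), so $BX$ has three pairwise nonparallel sides. Their functionals are related by $\ell_3=a\ell_1+b\ell_2$ with $ab\ne0$. Take $x_1=a\ell_1(x)$ and $x_2=b\ell_2(x)$ as coordinates. Since (i) fails, some side has a transcendental slope in these coordinates. We thus have four side functionals
\begin{equation}\label{four}
x_1,\qquad x_2,\qquad x_1+x_2,\qquad x_1+\alpha x_2,
\end{equation}
with $\alpha$ transcendental. Interchanging the coordinates replaces $\alpha$ by $1/\alpha$, so we may assume that $|\alpha|<1$.

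Choose a basis $\{b_i\}$ of $\R$ over the field $\Q(\alpha)$. Every real number is a finite sum $\sum r_i(\alpha)b_i$ with rational functions $r_i\in\Q(z)$, and these functions are unique because $\alpha$ is transcendental. Define
\[
\delta\Bigl(\sum r_i(\alpha)b_i\Bigr)=\sum r_i'(\alpha)b_i.
\]
Then $\delta:\R\to\R$ is additive, and the product rule gives
\begin{equation}\label{leibniz}
\delta(\alpha t)=\alpha\delta(t)+t\qquad(t\in\R).
\end{equation}
Write $s=(s_1,s_2)$, $u=\delta\circ s_1$ and $v=\delta\circ s_2$, so that $u(0,0)=v(0,0)=0$. By \eqref{leibniz}, the functions $w$ which Lemma~\ref{level} attaches to the functionals \eqref{four} are
\[
u,\qquad v,\qquad u+v,\qquad u+\alpha v+s_2.
\]

Let $C_1=4C\max(1,\|(1,0)\|,\|(0,1)\|)$. Take $N\ge1$ and put $\eta=D(C_1N)^{1/2}\ge1$. For $|t|\le N$, we apply Lemma~\ref{level} to these four functions and, respectively, the pairs of points
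\[
(0,t),(0,0);\qquad (t,0),(0,0);\qquad (t,0),(0,t);\qquad (\alpha t,0),(0,t).
\]
Since $s_2(x)=x_2+O(1)$, we obtain, uniformly in $t$ and $N$,
\begin{gather*}
u(0,t)=O(\eta),\qquad v(t,0)=O(\eta),\\
u(t,0)+v(t,0)=u(0,t)+v(0,t)+O(\eta),\\
u(\alpha t,0)+\alpha v(\alpha t,0)=u(0,t)+\alpha v(0,t)+t+O(\eta).
\end{gather*}
Put $f(t)=u(t,0)$. The first two lines give $v(0,t)=f(t)+O(\eta)$, and the last line then becomes
\begin{equation}\label{relation}
f(\alpha t)=\alpha f(t)+t+O(\eta)\qquad(|t|\le N).
\end{equation}

Divide \eqref{relation} by $\alpha t$ and sum over $t=N,\alpha N,\dots,\alpha^{k-1}N$. The sum telescopes to
\begin{equation}\label{telescope}
\frac{f(\alpha^kN)}{\alpha^kN}-\frac{f(N)}N=\frac k\alpha+O\Bigl(\frac{\eta}{|\alpha|^kN}\Bigr).
\end{equation}
By Lemma~\ref{lipschitz}, there is a constant $M$ such that $|f(t)|\le M|t|$ whenever $|t|\ge1$. Fix an integer $k\ge2M+1$; it does not depend on $N$. For $N\ge|\alpha|^{-k}$, the left side of \eqref{telescope} has absolute value at most $2M$, whereas $|k/\alpha|\ge2M+1$. The error term must therefore have absolute value at least $1$, which gives $\eta\gg N$.

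We have shown that $D(C_1N)\gg N^2$ for all large $N$. As $D\ge1$ everywhere, \eqref{square} follows. \qed

\end{document}
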